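\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathbb A}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\MM{\mathcal M}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}

\title[Transverse lines and the $Y$-$F(Y)$ relation]{Transverse lines and the $Y$-$F(Y)$ relation\\ for a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Galkin--Shinder relation between a cubic hypersurface and its Fano variety of lines in the Grothendieck ring of varieties. The formula for the symmetric square comes from one observation: a binary cubic has as many pairs of distinct roots as it has simple roots.
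\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a cubic hypersurface $Y\subset\P^{d+1}$ over a field $k$, with arbitrary singularities, and write $F(Y)$ for the variety of lines lying on it. Galkin and Shinder \cite[Theorem 5.1]{GS} discovered two identities in the Grothendieck ring of varieties, known as the $Y$-$F(Y)$ relation:
\begin{align*}
[Y^{(2)}]&=(1+\L^d)[Y]+\L^2[F(Y)]-\L^d[\Sing(Y)],\\
[Y^{[2]}]&=[\P^d][Y]+\L^2[F(Y)].
\end{align*}
Here $Y^{(2)}$ is the symmetric square, $Y^{[2]}$ is the Hilbert scheme of two points, and $\L=[\A^1]$.

The applications in \cite{GS} all go through the first identity. It computes the Hodge structure of $F(Y)$ and counts lines over real and finite fields; see also \cite{DLR}. It gives a rationality criterion as well, under the hypothesis that $\L$ is not a zero divisor. Borisov \cite{Bor} has since disproved that hypothesis over $\mathbb C$, and this note is only about the relation itself.

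\medskip

The proof in \cite{GS} has two stages. First, taking the third point of intersection gives a birational map from $Y^{[2]}$ to a $\P^d$-bundle over $Y$, and a description of its inverse and exceptional loci yields the second identity. Then $Y^{[2]}$ is compared with $Y^{(2)}$, by stratifying $Y$ according to the rank of its tangent sheaf, and this yields the first. Later treatments use the same birational map. For smooth $Y$, Voisin \cite{V} resolved it by a blow up, Laterveer \cite{Lat} applied it to Chow motives, and Belmans, Fu and Raedschelders \cite{BFR} studied it as a standard flip. A textbook account is \cite[Chapter 2]{Huy}.

\medskip

We prove the first identity directly. Let $\Conf(Y)$ be the variety of unordered pairs of distinct points of $Y$. For $\chr k\ne2$ the identity can be rewritten as
\[
[\Conf(Y)]=\L^d\,[Y\setminus\Sing(Y)]+\L^2[F(Y)].
\]
The lines transverse to $Y$ at a given smooth point form an $\A^d$. So the first term on the right counts lines $L$ together with a \emph{simple} point of $L\cap Y$, and the identity can be read off one line at a time:
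\[
\begin{array}{l|cccc}
L\cap Y & x+y+z & 2x+y & 3x & L\\ \hline
\text{pairs of distinct points} & 3&1&0&\L^2\\
\text{simple points} & 3&1&0&0
\end{array}
\]
This argument needs no Hilbert scheme, no birational map and no stratification by the tangent sheaf. The term $\L^d[\Sing(Y)]$ appears because no line is transverse at a singular point.

I have not seen this count in the literature. Sorting pairs of points by the line they span and passing to the third point are ideas of \cite{GS}. Our proof of the second identity is their argument carried out on a single line, and the only saving there is that no maps have to be constructed in families. The passage from one line to all lines is a standard spreading out argument; compare \cite[Th\'eor\`eme 4.2.3]{Seb} and \cite[Section 2]{BH}.

\medskip

We obtain the second identity over every field, and the first over every field of characteristic other than two. In characteristic two we prove the first identity only after universally homeomorphic varieties are identified. The statement in \cite{GS} has no such proviso, but the proof there needs it too: it treats the diagonal of $Y^{(2)}$ as a copy of $Y$, whereas in characteristic two it is a Frobenius twist. Example \ref{ex-cone} shows what the unqualified statement would imply.

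\medskip

Sections \ref{sec-ring} and \ref{sec-binary} contain one lemma each. The relation is proved in Section \ref{sec-relation}, where we also derive its localized form \cite[Theorem 5.6]{GS}.

\section{The Grothendieck ring of varieties}\label{sec-ring}

\subsection{Notation}

A variety is a quasi-projective scheme over a field. The ring $K_0(Var/k)$ is generated by the classes of $k$-varieties, subject to $[X]=[Z]+[X\setminus Z]$ for $Z\subset X$ closed, with multiplication given by the product of varieties. In particular $[X]=[X_{red}]$.

We put $X^{(2)}=X^2/\Sigma_2$ and $\Conf(X)=(X^2\setminus\Delta)/\Sigma_2$. If $\chr k\neq2$, the diagonal map $X\to X^{(2)}$ is a closed embedding, since a local function $a$ on $X$ is the restriction of the symmetric function $\frac12(a\otimes1+1\otimes a)$. Hence
\begin{equation}\label{eq-diag}
[X^{(2)}]=[X]+[\Conf(X)]\qquad(\chr k\ne2).
\end{equation}
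For example, $(\P^1)^{(2)}=\P^2$ gives $[\Conf(\P^1)]=\L^2$.

\subsection{Comparing fibers}

\begin{lemma}\label{lem-fibers}
Let $X\to S$ and $X'\to S$ be morphisms of $k$-varieties. Suppose that for every point $s\in S$, closed or not, the reduced fibers over $s$ are isomorphic over the residue field of $s$. Then $[X]=[X']$.

In particular, if all reduced fibers of $X\to S$ agree with those of $Z\times S\to S$, then $[X]=[Z][S]$.
\end{lemma}

\begin{proof}
By Noetherian induction it is enough to prove the equality over some non-empty open subset of $S$. So we may take $S$ integral and $X$, $X'$ reduced. The generic fibers are then reduced, hence isomorphic. An isomorphism and its inverse involve only finitely many denominators, so they extend over a non-empty open subset of $S$.
\end{proof}

\section{Cubics on a line}\label{sec-binary}

In this section $g$ is a non-zero binary cubic form over a field $K$. We denote by $D\subset\P^1_K$ its zero scheme and by $D^{s}\subset D$ the open subscheme of simple roots.

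\begin{lemma}\label{lem-binary}
There are isomorphisms of $K$-schemes:

1) $\Conf(D)_{red}\simeq D^{s}$, if $\chr K\ne2$;

2) $(D^{[2]})_{red}\simeq D_{red}$.
\end{lemma}

\begin{proof}
1) If $g$ has three distinct roots, both schemes are \'etale over $K$, and sending a pair of roots to the remaining root is a Galois-equivariant bijection. If $g$ has a triple root, both schemes are empty.

Otherwise $g$ has a double root $x$ and a simple root $y$. As the only simple root, $y$ is $K$-rational. Moving it to infinity we get $g=c(t-x)^2$, so $2x\in K$ and $x$ is rational too. Both schemes are then $\Spec K$.

2) For a field extension $K'/K$, the $K'$-points of $D^{[2]}$ and of $D$ are the quadratic and the linear factors of $g$ over $K'$, up to scalars. The map $q\mapsto g/q$ is a bijection between them, natural in $K'$. The two reduced schemes are finite disjoint unions of spectra of fields, so they are isomorphic by Yoneda's lemma.
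\end{proof}

\section{The $Y$-$F(Y)$ relation}\label{sec-relation}

In this section $Y\subset\P^{d+1}$ is defined by a non-zero cubic form $G$ over $k$, and $\Sing(Y)\subset Y$ is the locus where all partial derivatives of $G$ vanish. We write $Gr$ for the Grassmannian of lines in $\P^{d+1}$, so that $F(Y)=\{L\in Gr: G|_L=0\}$.

\subsection{The relation in $K_0(Var/k)$}

\begin{theorem}[Galkin--Shinder]\label{thm-main}
Over any field $k$ we have, in $K_0(Var/k)$,
\begin{equation}\label{eq-hilb}
[Y^{[2]}]=[\P^d][Y]+\L^2[F(Y)].
\end{equation}
If $\chr k\ne2$, we also have
\begin{equation}\label{eq-sym}
[Y^{(2)}]=(1+\L^d)[Y]+\L^2[F(Y)]-\L^d[\Sing(Y)].
\end{equation}
\end{theorem}

\begin{proof}
Let $W=\{(x,L)\in Y\times Gr: x\in L\}$, and let $N\subset W$ be the open subset where $x$ is a simple root of $G|_L$. The fiber of $W$ over $x\in Y$ is $\P^d$. Since
\[
G(x+tv)\equiv t\sum_i v_i\,\partial_iG(x)\pmod{t^2},
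\]
the fiber of $N$ is empty if $x\in\Sing(Y)$, and is the complement of a hyperplane in $\P^d$ otherwise. By Lemma \ref{lem-fibers},
\begin{equation}\label{eq-WN}
[W]=[\P^d][Y],\qquad [N]=\L^d\bigl([Y]-[\Sing(Y)]\bigr).
\end{equation}

A pair of distinct points, or any subscheme of length two, spans a line. Thus $\Conf(Y)$ and $Y^{[2]}$ map to $Gr$, as do $N$ and $W$. Regard a point of $Gr$ as a line $L$ over its residue field, and put $D=L\cap Y$. By definition, the fibers over this point are as follows:
\[
\begin{array}{l|cc|cc}
 & \Conf(Y) & N & Y^{[2]} & W\\ \hline
L\notin F(Y) & \Conf(D) & D^{s} & D^{[2]} & D\\
L\in F(Y) & \Conf(\P^1) & \emptyset & \P^2 & \P^1
\end{array}
\]
In each half of the table, the parts lying over $Gr\setminus F(Y)$ have equal classes, by Lemmas \ref{lem-binary} and \ref{lem-fibers}. Over $F(Y)$ the fibers are constant and their classes differ by $\L^2$. Therefore
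\begin{equation}\label{eq-count}
[\Conf(Y)]-[N]=\L^2[F(Y)],\qquad [Y^{[2]}]-[W]=\L^2[F(Y)],
\end{equation}
where the first equality assumes $\chr k\ne2$. Substituting \eqref{eq-WN} and \eqref{eq-diag} gives the theorem.
\end{proof}

\begin{example}
A smooth complex cubic surface has Euler characteristic $9$. Taking Euler characteristics in the first equality of \eqref{eq-count}, we find $\binom92-9=27$ lines.
\end{example}

\subsection{The symmetric square in characteristic two}

Let $K_0^{uh}(Var/k)$ be the quotient of $K_0(Var/k)$ in which the source and target of every universal homeomorphism have the same class \cite{NS}. Recall that a proper morphism which is bijective on geometric points is a universal homeomorphism.

\begin{corollary}\label{cor-two}
If $\chr k=2$, then \eqref{eq-sym} holds in $K_0^{uh}(Var/k)$.
\end{corollary}

\begin{proof}
View $\Conf(Y)$ as an open subset of both $Y^{(2)}$ and $Y^{[2]}$, and give closed subsets their reduced structure. The morphisms
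\[
Y\to Y^{(2)}\setminus\Conf(Y),\qquad W\setminus N\to Y^{[2]}\setminus\Conf(Y),
\]
which send $x$ to the cycle $2x$ and $(x,L)$ to the divisor $2x$ on $L$, are proper and bijective on geometric points. The first gives \eqref{eq-diag} in $K_0^{uh}(Var/k)$. The second gives $[\Conf(Y)]-[N]=[Y^{[2]}]-[W]$, so both equalities \eqref{eq-count} hold in that ring.
\end{proof}

\begin{example}\label{ex-cone}
Let $k$ be algebraically closed of characteristic two. The symmetric functions $a\otimes a$ and $a\otimes b+b\otimes a$ restrict to $a^2$ and $0$ on the diagonal. So for smooth $X$, the reduced diagonal of $X^{(2)}$ is the Frobenius twist $X'$.

Let $Y\subset\P^3$ be the cone over a smooth plane cubic $E$. Then $[Y]=1+\L[E]$ and $[F(Y)]=[E]$, so the right side of \eqref{eq-sym} is $1+(\L+\L^2+\L^3)[E]$. We split $Y^{(2)}$ into pairs containing the vertex and, among the others, pairs on different rulings, pairs of distinct points on one ruling, and double points. As $[E^{(2)}]=(1+\L)[E]$, this gives
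\[
[Y^{(2)}]=(1+\L[E])+\L^2\bigl((1+\L)[E]-[E']\bigr)+(\L^2-\L)[E]+\L[E'].
\]
Hence for this cone, \eqref{eq-sym} in $K_0(Var/k)$ itself is equivalent to
\[
(\L^2-\L)\bigl([E]-[E']\bigr)=0.
\]
The curves $E$ and $E'$ are usually not isomorphic, since $j(E')=j(E)^2$, and I can neither prove nor disprove this equality. Assuming a weak form of resolution of singularities, the rings $K_0(Var/k)$ and $K_0^{uh}(Var/k)$ are known to differ \cite{AnSS}.
\end{example}

\subsection{The relation in $K_0(Var/k)[\L^{-1}]$}

Here $d\geq1$, and if $\chr k=2$ we work in $K_0^{uh}(Var/k)$. The operation $[X]\mapsto[X^{(2)}]$ extends to the localized ring by the usual rules
\[
\Sym^2(\alpha+\beta)=\Sym^2\alpha+\alpha\beta+\Sym^2\beta,\qquad
\Sym^2(\L\alpha)=\L^2\Sym^2\alpha.
\]
The first rule sorts pairs by how many of their points lie in a closed subset. The second is due to Totaro \cite[Lemma 4.4]{Got}. For $\alpha=[X]$, which suffices, it also follows from Lemma \ref{lem-fibers}. Indeed, the part of $(X\times\A^1)^{(2)}$ over the diagonal is $X\times(\A^1)^{(2)}=X\times\A^2$. Its fiber over a point of $\Conf(X)$ is the Weil restriction of $\A^1$ from a quadratic \'etale algebra, which is again $\A^2$.

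\begin{corollary}[{\cite[Theorem 5.6]{GS}}]
Put $\MM_Y=([Y]-[\P^d])/\L$. After inverting $\L$,
\[
[F(Y)]=\Sym^2\bigl(\MM_Y+[\P^{d-2}]\bigr)-\L^{d-2}\bigl(1-[\Sing(Y)]\bigr).
\]
\end{corollary}

\begin{proof}
With $\beta=\MM_Y+[\P^{d-2}]$ we have $[Y]=1+\L^d+\L\beta$, so the two rules give
\[
[Y^{(2)}]=(1+\L^d)[Y]-\L^d+\L^2\Sym^2\beta.
\]
Compare this with \eqref{eq-sym} and divide by $\L^2$.
\end{proof}

\end{document}
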